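\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}
\tikzset{
  dvertex/.style={circle,draw,fill=white,minimum size=7mm,inner sep=0pt,font=\small},
  patharc/.style={-{Stealth[length=2.2mm]},very thick,shorten <=2pt,shorten >=2pt},
  restarc/.style={-{Stealth[length=2mm]},dashed,shorten <=2pt,shorten >=2pt}
}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\UG}{\operatorname{UG}}
\newcommand{\Cir}{\operatorname{Cir}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

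\title{Sharp Degree and Connectivity Thresholds for Mixed Packings with Antistrong Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is antistrong if each vertex can be joined to each other vertex by an antidirected trail that starts and ends with a forward arc. Ai, Gutin, Lei and Shi showed that it is NP-complete to decide whether a digraph has an antistrong spanning subdigraph that is arc-disjoint from a strong one, and likewise from one whose underlying graph is 2-edge-connected. They asked whether the second problem stays hard when all degrees are bounded.

We prove that, for every $k\ge3$, both problems are NP-complete for $k$-regular $k$-strong antistrong oriented digraphs with $2k$-vertex-connected underlying graphs. The bound $k\ge 3$ and both connectivity values are best possible. We also determine, for every $k$, the complexity of both problems for oriented digraphs that are $k$-arc-strong and $k$-arc-antistrong. The first problem is NP-complete for all $k$. The second is NP-complete for $k\le3$, and has only yes-instances for $k\ge4$.
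\end{abstract}

\section{Introduction}

High connectivity often guarantees disjoint spanning structures. By the theorem of Nash-Williams and Tutte~\cite{NashWilliams,Tutte}, a $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. Strong spanning subdigraphs are less well understood. Deciding whether a digraph has two arc-disjoint ones is NP-complete (see~\cite[Theorem~13.10.1]{BJGbook}), and Bang-Jensen and Yeo~\cite{BJY} conjectured that some constant arc-connectivity forces them to exist. In this paper we study two mixed packing problems, and ask for which degrees and which connectivities they are hard.

A trail in a digraph is \emph{forward antidirected} if it traverses its arcs alternately forwards and backwards, starting and ending forwards. Following Bang-Jensen, Bessy, Jackson and Kriesell~\cite{BBJK}, a digraph with at least three vertices is \emph{$k$-arc-antistrong} if it has $k$ arc-disjoint forward antidirected $(x,y)$-trails for all distinct vertices $x,y$. For $k=1$ it is called \emph{antistrong}. A digraph is \emph{$k$-arc-strong} if it stays strong after the deletion of any set of fewer than $k$ arcs. It is \emph{$k$-strong} if it has more than $k$ vertices and stays strong after the deletion of any set of fewer than $k$ vertices. It is \emph{$k$-regular} if all in-degrees and out-degrees equal $k$, and \emph{oriented} if it has no two opposite arcs. We write $\UG(D)$ for the underlying simple graph of $D$, and $\Delta^+(D)$ and $\Delta^-(D)$ for its maximum out-degree and in-degree.

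Let $D_1,D_2$ be arc-disjoint spanning subdigraphs of $D$, with $D_1$ antistrong. We call $(D_1,D_2)$ a \emph{strong packing} if $D_2$ is strong, and a \emph{bridgeless packing} if $\UG(D_2)$ is 2-edge-connected. In an oriented digraph, every strong packing is a bridgeless packing. Questions~9.1 and~9.2 of~\cite{BBJK} ask for the complexity of the following problems.

\begin{problem}[Strong packing]\label{prob:SC}
Given a digraph $D$, decide whether $D$ has a strong packing.
\end{problem}

\begin{problem}[Bridgeless packing]\label{prob:EC}
Given a digraph $D$, decide whether $D$ has a bridgeless packing.
\end{problem}

Ai, Gutin, Lei and Shi~\cite{AGLS} proved that both are NP-complete. Their instances of Problem~\ref{prob:SC} satisfy $\Delta^+\le4$ and $\Delta^-\le5$, and contain opposite arcs and cut vertices. Their instances of Problem~\ref{prob:EC} are oriented, strong and antistrong and have 3-vertex-connected underlying graphs, but contain two vertices of unbounded degree. They asked whether all degrees can be bounded while these four properties are kept. Our first theorem answers this question with the optimal bound, and strengthens both of their theorems.

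\begin{theorem}\label{thm:regular}
For every fixed $k\ge3$, Problems~\ref{prob:SC} and~\ref{prob:EC} are NP-complete for $k$-regular oriented digraphs that are $k$-strong and 2-arc-antistrong and whose underlying graphs are $2k$-vertex-connected. For $k=3$, the digraphs may moreover be required to be 3-arc-antistrong.
\end{theorem}

A packing of either kind on $n$ vertices uses at least $(2n-1)+n$ arcs (see Section~\ref{sec:prelim}). Hence every digraph with $\Delta^+\le2$ or $\Delta^-\le2$ is a no-instance, and the range $k\ge3$ cannot be extended. Clearly a $k$-regular digraph cannot be $(k+1)$-strong or have a $(2k+1)$-vertex-connected underlying graph.

The two problems behave differently once the antistrong connectivity is large as well.

\begin{theorem}\label{thm:SC}
For every fixed $k\ge3$, Problem~\ref{prob:SC} is NP-complete for oriented digraphs $D$ that are $k$-strong and $k$-arc-antistrong and satisfy $\Delta^+(D),\Delta^-(D)\le k+1$.
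\end{theorem}

\begin{theorem}\label{thm:EC}
Fix integers $a,s\ge2$, and consider the oriented digraphs that are $a$-arc-antistrong and $s$-arc-strong.
\begin{enumerate}
\item If $2/a+1/s\ge1$, then Problem~\ref{prob:EC} is NP-complete for this class, even for its $s$-strong members of bounded degree.
\item If $2/a+2/s\le1$ or $a\ge6$, then every member of the class has a bridgeless packing, and one can be found in polynomial time.
\end{enumerate}
In particular, for $a=s=k$ the problem is NP-complete if $k\le3$ and trivial if $k\ge4$.
\end{theorem}

The proof of Theorem~\ref{thm:SC} gives, for every $k$, a $k$-strong and $k$-arc-antistrong digraph with no strong packing. By contrast, every 4-arc-antistrong digraph has two arc-disjoint antistrong spanning subdigraphs~\cite{BBJK}, and Conjecture~9.4 of~\cite{BBJK} predicts two arc-disjoint strong ones when both connectivities are large. Thus the mixed analogue of that conjecture is false.

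The case $k=3$ of Theorem~\ref{thm:regular} is a reduction from the Hamiltonian cycle problem in cubic bipartite graphs. It uses a tournament on six vertices and a bipartite gadget on thirteen vertices; the counting argument for the latter goes back to Meredith~\cite{Meredith}. The other reductions replace each vertex by a gadget that serves both subdigraphs at once, an idea taken from the switch of~\cite{AGLS}. The new feature is that the bipartite representation of our gadget has any prescribed number of components. This lets us impose the two requirements on two different graphs with a common arc set. Theorem~\ref{thm:EC}(ii) follows the matroid approach of~\cite{BBJK}.

Section~\ref{sec:prelim} contains the tools for verifying connectivity. Theorem~\ref{thm:regular} is proved for $k=3$ in Section~\ref{sec:cubic} and for $k\ge4$ in Section~\ref{sec:regular}. Sections~\ref{sec:strong} and~\ref{sec:2ec} prove Theorems~\ref{thm:SC} and~\ref{thm:EC}, and Section~\ref{sec:remarks} discusses what remains open.

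\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite and have no loops and no parallel edges or arcs. In \emph{multigraphs} and \emph{multidigraphs}, parallel edges and arcs are allowed. A multidigraph is called connected, or $r$-edge-connected, if this holds for the multigraph obtained by forgetting the orientations. For an oriented digraph $D$ that multigraph is $\UG(D)$. Both packing problems are clearly in $\NP$, so only hardness needs proof.

The \emph{bipartite representation} $\cB(D)$ of a digraph $D$ has two vertices $v',v''$ for each $v\in V(D)$, and an edge $u'v''$ for each arc $uv$. We identify each arc with its edge.

\begin{theorem}[{\cite[Section~3]{BBJK}}]\label{thm:bip}
A digraph $D$ with at least three vertices is $k$-arc-antistrong if and only if $\cB(D)$ is $k$-edge-connected.
\end{theorem}

Indeed, the forward antidirected $(x,y)$-trails of $D$ are the $(x',y'')$-trails of $\cB(D)$, and every cut of $\cB(D)$ separates some $x'$ from some $y''$ with $x\ne y$. In particular, an antistrong digraph on $n$ vertices has at least $2n-1$ arcs.

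For a partition $\cP$ of the vertex set of a multigraph or multidigraph $G$, the \emph{quotient} $G/\cP$ is formed by shrinking each part to a vertex and deleting loops. Parallel edges are kept.

\begin{lemma}\label{lem:quotient}
Let $\cP$ be a partition of the vertex set of a multigraph $G$.
\begin{enumerate}
\item If $G$ is $r$-edge-connected, then so is $G/\cP$. If $G/\cP$ and all $G[X]$ with $X\in\cP$ are $r$-edge-connected, then so is $G$. Both statements also hold for strong connectivity of multidigraphs.
\item Suppose that $G/\cP$ is 3-edge-connected and has no cut vertex. Suppose also that, for each $X\in\cP$, the graph $G[X]$ is 2-edge-connected and shrinking $V(G)\setminus X$ to a vertex gives a 3-edge-connected multigraph. Then $G$ is 3-edge-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The cuts of $G/\cP$ are exactly the cuts of $G$ that split no part, and this gives (i). For (ii), delete two edges. If all parts stay connected, then the result is connected by (i). Otherwise both edges lie inside one part $X$. Then $G-X$ is connected, and by the last hypothesis every vertex of $X$ still has a path to it.
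\end{proof}

To shorten the statements, call a digraph \emph{$r$-robust} if it is $r$-strong and its underlying graph is $2r$-vertex-connected. The \emph{circulant} $\Cir(n,S)$ has vertex set $\Z_n$ and, for all $x\in\Z_n$ and $s\in S$, an arc from $x$ to $x+s$. We call $s$ the \emph{step} of this arc. The link between addition theorems and the connectivity of circulants is well known; see Hamidoune~\cite{Hamidoune}.

\begin{lemma}\label{lem:circulant}
If $S$ is a set of $r$ units of $\Z_n$ and $S\cap(-S)=\emptyset$, then $\Cir(n,S)$ is oriented and $r$-robust.
\end{lemma}

\begin{proof}
Chowla's theorem~\cite{Chowla} states that $|X+(S\cup\{0\})|\ge\min\{n,|X|+|S|\}$ for every nonempty $X\subseteq\Z_n$ and every set $S$ of units. Let $X,Y,Z$ partition $\Z_n$, where $X,Y\neq\emptyset$ and no arc goes from $X$ to $Y$. Then $X+(S\cup\{0\})\subseteq X\cup Z\ne\Z_n$, so $|Z|\ge r$. Hence the circulant is $r$-strong. It is oriented because $S\cap(-S)=\emptyset$, and the same argument applied to $S\cup(-S)$ shows that its underlying graph is $2r$-vertex-connected.
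\end{proof}

Let $m\ge1$ and $k\ge3$, put $\sigma=1+(k-1)m$, and let $p$ be a prime with $p>\sigma$ and $mp>2\sigma$. Define
\[
 R(m,p,k)=\Cir\bigl(mp,\{1,\,1+m,\,\ldots,\,1+(k-1)m\}\bigr).
\]
Its \emph{layers} are the subgraphs $L_0,\ldots,L_{m-1}$ of its bipartite representation, where $L_i$ is induced by
\[
 \{x':x\equiv i \pmod m\}\cup\{y'':y\equiv i+1\pmod m\}.
\]

\begin{lemma}\label{lem:layers}
Let $R=R(m,p,k)$.
\begin{enumerate}
\item All steps of $R$ are units, $R$ is oriented and $k$-robust, and the arcs of any one step form a directed Hamiltonian cycle.
\item The layers are the components of $\cB(R)$. Each layer is $k$-edge-connected, and its edges of any two given steps form a Hamiltonian cycle of the layer.
\end{enumerate}
\end{lemma}

\begin{proof}
Every step is congruent to $1$ modulo $m$ and is smaller than $p$, so it is a unit. The sum of two steps lies strictly between $0$ and $mp$. Thus (i) follows from Lemma~\ref{lem:circulant}.

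Every edge of $\cB(R)$ lies in a layer. For distinct steps $s,t$, following an edge of step $s$ and then one of step $t$ leads from $x'$ to $(x+s-t)'$. Here $s-t=jm$ with $0<|j|<p$, so $s-t$ generates the subgroup of multiples of $m$. This gives the Hamiltonian cycle. The translations by multiples of $m$ and the reflection $x'\leftrightarrow(2i+1-x)''$ show that $L_i$ is vertex-transitive. A connected $k$-regular vertex-transitive graph is $k$-edge-connected, by a theorem of Mader (see~\cite[Lemma~3.3.3]{GR}).
\end{proof}

All our instances have the following form. An \emph{expansion} of a multidigraph $H$ consists of disjoint oriented digraphs $J_v$, $v\in V(H)$, called \emph{blocks}, together with one \emph{linking arc} from $J_u$ to $J_v$ for each arc of $H$ from $u$ to $v$. We require that no two linking arcs have a common end, so an expansion is oriented. Heads of linking arcs are \emph{entries}, tails are \emph{exits}, and both are \emph{ports}. We identify linking arcs with the arcs of $H$.

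\begin{lemma}\label{lem:expansion}
Let $k\ge2$, and let $D$ be an expansion of a $k$-arc-strong multidigraph $H$ with at least two vertices. Then $D$ is $k$-robust under either of the following conditions.
\begin{enumerate}
\item Every block is $k$-robust.
\item For every $v$, the multidigraph $H-v$ is strong, the block $J_v$ is $(k-1)$-robust, and $J_v$ arises from a $k$-robust oriented digraph $Q$ by deleting either
\begin{enumerate}
\item a vertex $z$, whose out-neighbours are the entries and whose in-neighbours are the exits of $J_v$; or
\item at least $k+1$ pairwise vertex-disjoint arcs, whose heads are the entries and whose tails are the exits of $J_v$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
A set $Z\subseteq V(D)$ meets at most $|Z|$ linking arcs, and $H$ is $2k$-edge-connected. Every block has at least $2k$ vertices. By Lemma~\ref{lem:quotient}(i), if $|Z|<k$ and every $J_v-Z$ is strong, then $D-Z$ is strong. Likewise, if $|Z|<2k$ and every $J_v-Z$ is connected, then $D-Z$ is connected. This settles (i).

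Assume (ii), and let $x\in V(J_v)$. We claim that there are three families of paths, each consisting of paths that pairwise share only $x$: $k$ directed paths from $x$ to $D-V(J_v)$, $k$ directed paths from $D-V(J_v)$ to $x$, and $2k$ paths in $\UG(D)$ from $x$ to $D-V(J_v)$.

In case (a), take internally disjoint paths between $x$ and $z$ in $Q$ or $\UG(Q)$, and replace their arcs at $z$ by linking arcs. In case (b), the fan version of Menger's theorem gives $k$ directed paths in $Q$ from $x$ to exits other than $x$, pairwise sharing only $x$ and having no exit as an internal vertex. A deleted arc on such a path must have tail $x$. So at most one path uses a deleted arc, and then $x$ is an exit and we replace that path by the one-vertex path $x$. Now extend each path by the linking arc at its last vertex. The second family is obtained symmetrically. The third is obtained in the same way from a fan of $2k$ paths in $\UG(Q)$ from $x$ to ports other than $x$. This proves the claim.

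Suppose that $|Z|<k$ and some $J_v-Z$ is not strong. Then $Z\subseteq V(J_v)$. The digraph $D-V(J_v)$ is strong because $H-v$ is. By the claim, every vertex of $J_v-Z$ reaches it and is reached from it in $D-Z$. Hence $D-Z$ is strong.

Suppose that $|Z|<2k$ and some $J_v-Z$ is disconnected. Then at most one vertex of $Z$ lies outside $J_v$. The other blocks therefore stay connected, and at most one linking arc between them is lost. As $H-v$ is strong, it has no bridge, so $D-V(J_v)-Z$ is connected. By the claim, every vertex of $J_v-Z$ has a path to it in $\UG(D)-Z$.
\end{proof}

\section{Packing in 3-regular oriented digraphs}\label{sec:cubic}

The following problem is NP-complete by a theorem of Akiyama, Nishizeki and Saito~\cite{ANS}.

\begin{problem}\label{prob:HAM}
Given a 3-vertex-connected cubic bipartite graph $G_0$, decide whether $G_0$ has a Hamiltonian cycle.
\end{problem}

We first modify $G_0$ so that a few local defects become harmless. Fix a vertex $z$ of $G_0$, with neighbours $z_1,z_2,z_3$, and properly colour the edges of $K_{3,3}$ with $1,2,3$. Replace each vertex of $K_{3,3}$ by a copy of $G_0-z$, and let each edge of colour $i$ join the two relevant copies of $z_i$. Call the resulting cubic graph $G$, and call the six copies its \emph{pieces}.

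\begin{lemma}\label{lem:pieces}
The graph $G$ is bipartite and 3-vertex-connected. Moreover:
\begin{enumerate}
\item If $G_0$ is Hamiltonian, then so is $G$.
\item Let $F$ be a multigraph on $V(G)$ whose edges are copies of edges of $G$. Suppose that all vertices of some piece have degree two in $F$, and that $F$ has no cycle inside this piece, where two parallel edges count as a cycle. Then $G_0$ is Hamiltonian.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices $z_1,z_2,z_3$ lie in one colour class of $G_0$. Interchanging the two classes in the pieces on one side of $K_{3,3}$ gives a bipartition of $G$. By Lemma~\ref{lem:quotient}(ii), $G$ is 3-edge-connected, and for cubic graphs this is the same as being 3-vertex-connected.

If a Hamiltonian cycle of $G_0$ uses $zz_i$ and $zz_j$, then each piece has a Hamiltonian path from $z_i$ to $z_j$. The edges of colours $i$ and $j$ form a 6-cycle in $K_{3,3}$, so they join these paths into a Hamiltonian cycle of $G$. This proves (i).

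For (ii), let $X$ be the vertex set of the piece. Its colour class containing $z_1,z_2,z_3$ has one more vertex than the other class. Comparing degree sums, we see that exactly two edges of $F$ leave $X$. Every component of $F[X]$ is a path and is incident with exactly two edges leaving $X$. Hence $F[X]$ is a Hamiltonian path of $G_0-z$ with both ends in $\{z_1,z_2,z_3\}$, and adding $z$ closes it to a Hamiltonian cycle.
\end{proof}

Our two gadgets come from the circulants
\[
 Q_7=\Cir(7,\{1,2,4\})\qquad\text{and}\qquad Q_{14}=\Cir(14,\{1,3,5\})=R(2,7,3).
\]
Both are oriented and 3-robust by Lemma~\ref{lem:circulant}. In each of them we delete $0$, and use its out-neighbours as entries and its in-neighbours as exits. Thus $Q_7-0$ has entries $1,2,4$ and exits $6,5,3$, while $Q_{14}-0$ has entries $1,3,5$ and exits $13,11,9$. The first gadget is drawn in Figure~\ref{fig:gadget}.

\begin{figure}[htbp]
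\centering
\begin{tikzpicture}
 \foreach \i/\ang in {1/90,2/30,3/-30,4/-90,5/-150,6/150}
   \node[dvertex] (a\i) at (\ang:2.2cm) {$\i$};
 \foreach \x/\y in {1/2,2/4,4/5,5/6,6/3}
   \draw[patharc] (a\x) -- (a\y);
 \foreach \x/\y in {1/3,1/5,2/3,2/6,3/4,3/5,4/6,4/1,5/2,6/1}
   \draw[restarc] (a\x) -- (a\y);
 \begin{scope}[xshift=6.5cm]
 \foreach \i/\ang in {1/90,2/30,3/-30,4/-90,5/-150,6/150}
   \node[dvertex] (b\i) at (\ang:2.2cm) {$\i$};
 \foreach \x/\y in {1/2,2/4,4/6,6/3,3/5}
   \draw[patharc] (b\x) -- (b\y);
 \foreach \x/\y in {1/3,1/5,2/3,2/6,3/4,4/5,4/1,5/6,5/2,6/1}
   \draw[restarc] (b\x) -- (b\y);
 \end{scope}
\end{tikzpicture}
\caption{The gadget $Q_7-0$, with the Hamiltonian paths $124563$ (left) and $124635$ (right) drawn solid.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadgets}
\leavevmode
\begin{enumerate}
\item If $\{a,b,c\}=\{1,2,4\}$, then $Q_7-0$ has a directed Hamiltonian path $P$ from $a$ to $-b$ such that $\cB(Q_7-0)-A(P)$ is the disjoint union of a path from $c''$ to $(-c)'$ and a path from $b''$ to $(-a)'$.
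\item The graph $\cB(Q_7-0)$ is 2-edge-connected.
\item For every entry and every exit of $Q_{14}-0$, there is a directed Hamiltonian path $P$ from the former to the latter such that $\cB(Q_{14}-0)-A(P)$ is the disjoint union of two paths. One joins the vertices $y''$ for the other two entries $y$, and the other joins the vertices $x'$ for the other two exits $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arcs of $Q_7-0$ are
\[
 12,\ 13,\ 15,\ 23,\ 24,\ 26,\ 34,\ 35,\ 41,\ 45,\ 46,\ 52,\ 56,\ 61,\ 63.
\]
Multiplication by $2$ is an automorphism that permutes $1,2,4$ cyclically, so in (i) we may assume $a=1$. For $(b,c)=(4,2)$ take $P=124563$. The remaining ten arcs form the paths
\[
 2''-5'\qquad\text{and}\qquad 4''-3'-5''-1'-3''-2'-6''-4'-1''-6'.
\]
For $(b,c)=(2,4)$ take $P=124635$. The remaining arcs form
\[
 4''-3'\qquad\text{and}\qquad 2''-5'-6''-2'-3''-1'-5''-4'-1''-6'.
\]
Statement (ii) holds because $\cB(Q_7-0)$ has the Hamiltonian cycle
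\[
 1'-2''-5'-6''-4'-1''-6'-3''-2'-4''-3'-5''-1'.
\]

For (iii), let the entry be $s$ and the exit be $-t$, where $s,t\in\{1,3,5\}$. In $Q_{14}$, take the arc of step $s$ out of each even vertex and the arc of step $t$ out of each odd vertex. Since $s+t$ is even and not divisible by $7$, these arcs form a directed Hamiltonian cycle. Deleting $0$ from it gives $P$. By Lemma~\ref{lem:layers}(ii), the arcs outside the cycle form a Hamiltonian cycle in each of the layers $L_0$ and $L_1$. Deleting $0'$ from the first and $0''$ from the second gives the two paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular} for $k=3$]
Let $G_0$ be an instance of Problem~\ref{prob:HAM}, and let $G$ be as above, with colour classes $U$ and $W$. Let $H$ be obtained from $G$ by replacing each edge by two opposite arcs. We form an expansion $D$ of $H$, with $J_u=Q_7-0$ for $u\in U$ and $J_w=Q_{14}-0$ for $w\in W$. At each $u\in U$, label the three incident edges of $G$ by $1,2,4$. If $uw$ has label $a$, then the linking arc $wu$ enters $J_u$ at $a$, and the linking arc $uw$ leaves $J_u$ at $-a$. At each $w\in W$, assign the three incoming arcs to the three entries and the three outgoing arcs to the three exits in any order. Then $D$ is 3-regular and oriented, and its size is linear in that of $G_0$.

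We show that $D$ has a strong packing if $G_0$ is Hamiltonian, and that $G_0$ is Hamiltonian if $D$ has a bridgeless packing. As $D$ is oriented, this gives a reduction to both problems.

Suppose that $G_0$ is Hamiltonian. By Lemma~\ref{lem:pieces}(i), $H$ has a directed Hamiltonian cycle $C$. For $v\in V(G)$, let $v^-$ and $v^+$ be the predecessor and successor of $v$ on $C$, and let $v^*$ be its third neighbour. The linking arcs of $C$ and the paths from Lemma~\ref{lem:gadgets}(i) and (iii) form a directed Hamiltonian cycle $D_2$ of $D$. Put $D_1=D-A(D_2)$, and write $e\sim f$ if the linking arcs $e,f$ of $D_1$ lie in the same component of $\cB(D_1)$. Lemma~\ref{lem:gadgets} gives
\begin{align*}
 u^+u&\sim uu^-, & u^*u&\sim uu^* &&\text{for }u\in U,\\
 w^+w&\sim w^*w, & ww^*&\sim ww^- &&\text{for }w\in W.
\end{align*}
For $w\in W$ we have $w^*\in U$ and $(w^*)^*=w$, and so
\[
 w^+w\sim w^*w\sim ww^*\sim ww^-.
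\]
Thus $v^+v\sim vv^-$ for every $v$. Going round $C$, we find that all arcs $v^+v$ lie in one component, and the last display puts the other linking arcs of $D_1$ in it too. Every vertex of $\cB(D_1)$ lies on one of the paths of Lemma~\ref{lem:gadgets}, and these paths end at linking arcs of $D_1$. Hence $\cB(D_1)$ is connected and $(D_1,D_2)$ is a strong packing.

Conversely, let $(D_1,D_2)$ be a bridgeless packing, and let $n=|V(D)|$. Since $D$ has $3n$ arcs and $D_1$ has at least $2n-1$, the digraph $D_2$ has at most $n+1$ arcs. Writing $d(x)$ for the degree of $x$ in $\UG(D_2)$, we have $d(x)\ge2$ for all $x$, and
\begin{equation}\label{eq:excess}
 \sum_{x\in V(D)}\bigl(d(x)-2\bigr)\le2.
\end{equation}
Let $F$ be the multigraph on $V(G)$ formed by the linking arcs of $D_2$. It is a quotient of $\UG(D_2)$, so it is 2-edge-connected and has minimum degree at least two. For $w\in W$, the block $J_w$ has seven odd and six even vertices. Each of its arcs joins an odd and an even vertex, and all its ports are odd. Therefore
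\[
 d_F(w)=\sum_{\substack{x\in V(J_w)\\ x\text{ odd}}}d(x)-\sum_{\substack{x\in V(J_w)\\ x\text{ even}}}d(x)
 \le2+\sum_{x\in V(J_w)}\bigl(d(x)-2\bigr).
\]
As $F$ is bipartite and $|U|=|W|$, inequality~\eqref{eq:excess} now gives
\[
 \sum_{u\in U}\bigl(d_F(u)-2\bigr)=\sum_{w\in W}\bigl(d_F(w)-2\bigr)\le2.
\]
So at most four vertices of $F$ have degree other than two, and one of the six pieces contains none of them. A cycle of $F$ inside this piece would be a component of $F$, which is impossible. By Lemma~\ref{lem:pieces}(ii), $G_0$ is Hamiltonian.

We finally check the connectivity of $D$. Since $G$ is 3-vertex-connected, $H$ is 3-arc-strong and every $H-v$ is strong. Deleting a vertex from a 3-robust digraph leaves a 2-robust one, so $D$ is 3-robust by Lemma~\ref{lem:expansion}(ii).

For $\cB(D)$ we apply Lemma~\ref{lem:quotient}(ii). The parts are $\cB(J_u)$ for $u\in U$, and the copies of $L_0-0'$ and $L_1-0''$ in $\cB(J_w)$ for $w\in W$. The quotient consists of two copies of $G$ glued along $U$, so it is 3-edge-connected and has no cut vertex. The part $\cB(J_u)$ is 2-edge-connected by Lemma~\ref{lem:gadgets}(ii). Shrinking its complement gives $\cB(Q_7)$ with $0'$ and $0''$ identified, and $\cB(Q_7)$ is the Heawood graph, which is 3-edge-connected. Shrinking the complement of any other part gives a layer of $Q_{14}$. This layer is cubic and 3-edge-connected, hence 3-vertex-connected, so the part itself is 2-edge-connected. Thus $\cB(D)$ is 3-edge-connected, and $D$ is 3-arc-antistrong.
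\end{proof}

\section{Packing in regular oriented digraphs of higher degree}\label{sec:regular}

For $k\ge4$ the arc count behind~\eqref{eq:excess} is no longer available. We use a different construction, which will also serve in the next two sections.

A \emph{detachment} of a multidigraph $H$ is a multidigraph $\Gamma$ obtained by splitting each vertex $v$ into one or more \emph{copies} and distributing the arc ends at $v$ among these copies. So $H$ and $\Gamma$ have the same arcs. A set $S\subseteq A(H)$ is \emph{removable} if $\Gamma-S$ is connected. We write $H[S]=(V(H),S)$.

Given $H$, $\Gamma$ and $k\ge3$, let $p$ be the least prime greater than both $3|A(H)|$ and $2k|V(\Gamma)|$. For a vertex $v$ of $H$ with $m_v$ copies, take the block $J_v=R(m_v,p,k)$, and assign its layers bijectively to the copies of $v$. In the layer of a copy $c$, mark $\max\{d^+_\Gamma(c),d^-_\Gamma(c)\}$ arcs of step $1$, in such a way that all marked arcs are pairwise vertex-disjoint in $J_v$. This can be done greedily: at most $|A(H)|$ arcs are marked in $J_v$, each excludes three arcs of step $1$, and each layer has $p$ such arcs.

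Attach the arcs leaving $c$ to distinct tails, and the arcs entering $c$ to distinct heads, of the marked arcs in the layer of $c$. The result is an expansion of $H$, which we denote by $D_k^+(H,\Gamma)$. Its in-degrees and out-degrees are at most $k+1$. If $k\ge4$ and $d^+_\Gamma(c)=d^-_\Gamma(c)$ for all $c$, let $D_k^0(H,\Gamma)$ be obtained from it by deleting the marked arcs. This is a $k$-regular expansion of $H$. For fixed $k$, both digraphs can be built in polynomial time. In both, shrinking the blocks gives $H$, and shrinking the layers in the bipartite representation gives $\Gamma$ with its orientations forgotten.

\begin{lemma}\label{lem:transfer}
Let $D$ be $D_k^+(H,\Gamma)$ or $D_k^0(H,\Gamma)$.
\begin{enumerate}
\item $D$ has a strong packing if and only if $H[S]$ is strong for some removable set $S$.
\item $D$ has a bridgeless packing if and only if $H[S]$ is 2-edge-connected for some removable set $S$.
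\item Let $2\le a,s\le k$. If $\Gamma$ is $a$-edge-connected and $H$ is $s$-arc-strong, then $D_k^+(H,\Gamma)$ is $a$-arc-antistrong and $s$-robust.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a packing $(D_1,D_2)$, let $S$ be the set of linking arcs of $D_2$. Shrinking the layers in $\cB(D_1)$ gives a connected spanning subgraph of $\Gamma-S$, and shrinking the blocks in $D_2$ gives $H[S]$. By Lemma~\ref{lem:quotient}(i), this proves necessity in (i) and (ii).

Conversely, let $S$ be removable. In each block, no arc of the three largest steps has been deleted. Give the arcs of one of these steps to $D_2$ and those of the other two to $D_1$. Add $S$ to $D_2$ and all other linking arcs to $D_1$. By Lemma~\ref{lem:layers}, $D_2$ has a directed Hamiltonian cycle in every block, and $\cB(D_1)$ has a Hamiltonian cycle in every layer. By Lemma~\ref{lem:quotient}(i), $\cB(D_1)$ is connected, and $D_2$ is strong or 2-edge-connected whenever $H[S]$ is.

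Statement (iii) follows from Lemmas~\ref{lem:layers}, \ref{lem:quotient}(i) and~\ref{lem:expansion}(i), together with Theorem~\ref{thm:bip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular} for $k\ge4$]
Let $G_0$ be an instance of Problem~\ref{prob:HAM} with $N$ vertices. For a vertex $v$ with neighbours $v_1,v_2,v_3$, take a directed cycle $C_v$ of length $6k$. Declare its vertices, in cyclic order, to be copies of
\[
 v,\ v_1,\ v,\ v_2,\ v,\ v_3,
\]
with this pattern repeated $k$ times. Fix a spanning tree of $G_0$. For each of its edges, say $uv$, identify one copy of $u$ on $C_u$ with one copy of $u$ on $C_v$, using no vertex in two identifications. Call the result $\Gamma$, and let $H$ be obtained from $\Gamma$ by identifying all copies of each vertex. Then $H$ is $G_0$ with every edge replaced by $2k$ arcs in each direction.

The cycles $C_v$ are glued at single vertices in the pattern of a tree. Hence $\Gamma$ is 2-edge-connected, each of its vertices has equal in-degree and out-degree, and a set is removable if and only if it has at most one arc on each $C_v$. Let $D=D_k^0(H,\Gamma)$.

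If $G_0$ has a Hamiltonian cycle, orient it, and for each $v$ choose an arc of $C_v$ that goes in $H$ from $v$ to its successor. The chosen arcs form a removable directed Hamiltonian cycle of $H$, so $D$ has a strong packing by Lemma~\ref{lem:transfer}(i). Conversely, if $D$ has a bridgeless packing, then $H[S]$ is 2-edge-connected for some removable $S$. As $|S|\le N$, the multigraph $H[S]$ is a cycle through all $N$ vertices, and $G_0$ is Hamiltonian. So we have a reduction to both problems.

The multidigraph $H$ is $k$-arc-strong, and every $H-v$ is strong. Each block of $D$ arises from a $k$-robust circulant by deleting $6k$ disjoint arcs of step $1$. It still contains the circulant on the other $k-1$ steps, so it is $(k-1)$-robust by Lemma~\ref{lem:circulant}. Thus $D$ is $k$-robust by Lemma~\ref{lem:expansion}(ii). Each layer keeps a Hamiltonian cycle and $\Gamma$ is 2-edge-connected, so $\cB(D)$ is 2-edge-connected. Hence $D$ is 2-arc-antistrong.
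\end{proof}

\section{Strong packings in highly connected digraphs}\label{sec:strong}

We reduce from 3-SAT. As in the reductions for paths avoiding forbidden pairs~\cite{GMO} (see also~\cite[Theorem~2.1]{BBJK}), a truth assignment is encoded by a path through a chain of alternatives. The additional observation is that a large cut of a detachment can lie along a single directed path of $H$. Such a path contributes to the arc-connectivity of $H$, but no removable set contains it.

\begin{proof}[Proof of Theorem~\ref{thm:SC}]
Consider a formula with variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_q$, where $n,q\ge1$. Take vertices $t_0,\ldots,t_n$. For each $i$, join $t_{i-1}$ to $t_i$ by $k$ directed paths of length $kq+1$, each with its own new internal vertices. Two of them are named $P(x_i)$ and $P(\overline{x_i})$, and the other $k-2$ are \emph{decoys}. Let $V$ be the set of vertices introduced so far, and call the arcs of these paths \emph{path arcs}.

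We define \emph{forbidden sets} of path arcs. For each decoy, the set of all its arcs except the first is forbidden. For each clause $C_j$, the set $F_j$ is forbidden, where $F_j$ consists of the arcs in positions $(j-1)k+2,\ldots,jk+1$ on the paths $P(\overline\ell)$ with $\ell\in C_j$. The forbidden sets are pairwise disjoint, each has at least $k$ arcs, and the tails of their arcs are internal vertices of the paths.

The multidigraph $\Gamma$ has the vertices of $V$ and, for each forbidden set $F$, a set $Y_F$ of new vertices. This set consists of a copy $t_0^F$ of $t_0$ and a copy $u^F$ of the tail $u$ of each arc in $F$. The arcs of $\Gamma$ are as follows, where a \emph{bundle} means $k$ parallel arcs:
\begin{itemize}
\item every path arc that lies in no forbidden set;
\item for each forbidden set $F$ and each $uv\in F$, an arc from $u^F$ to $v$, which represents $uv$, and a bundle from $u^F$ to $t_0^F$;
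\item a bundle from $v$ to $t_0$ for each $v\in V\setminus\{t_0\}$, and a bundle from $t_n$ to $v$ for each $v\in V\setminus\{t_n\}$.
\end{itemize}
Let $H$ be the multidigraph on $V$ obtained by identifying every copy with its original. Then $\Gamma$ is a detachment of $H$. Every arc of $H$ is a path arc, enters $t_0$, or leaves $t_n$.

There are $k$ arc-disjoint $(t_0,t_n)$-paths in $H$. So after fewer than $k$ arcs are deleted, every vertex still reaches $t_0$, the vertex $t_0$ reaches $t_n$, and $t_n$ reaches every vertex. Thus $H$ is $k$-arc-strong. In $\Gamma$, the bundles make each of the sets $V$ and $Y_F$ induce a $k$-edge-connected multigraph. The arcs with exactly one end in $Y_F$ are those of $F$, and their other ends lie in $V$. Since $|F|\ge k$, it follows that $\Gamma$ is $k$-edge-connected. By Lemma~\ref{lem:transfer}(iii), $D=D_k^+(H,\Gamma)$ belongs to the class in the theorem. By Lemma~\ref{lem:transfer}(i), it suffices to show that the formula is satisfiable if and only if $H[S]$ is strong for some removable $S$.

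Given a satisfying assignment, let $S$ consist of the arcs of $P(\ell)$ for all true literals $\ell$, together with one arc of each bundle. Then $S$ contains a $(t_0,t_n)$-path, so $H[S]$ is strong. The set $S$ avoids the decoys. It does not contain $F_j$, since $C_j$ has a true literal $\ell$ and $S$ avoids $P(\overline\ell)$. Thus every bundle and every forbidden set has an arc outside $S$, and $\Gamma-S$ is connected.

Conversely, let $S$ be removable with $H[S]$ strong, and let $P$ be a directed $(t_0,t_n)$-path in $H[S]$. No arc of $P$ enters $t_0$ or leaves $t_n$, so $P$ consists of path arcs. It therefore traverses exactly one of the $k$ paths from $t_{i-1}$ to $t_i$ for each $i$. Each forbidden set is a cut of $\Gamma$, so none is contained in $P$. In particular $P$ uses no decoy. Declare a literal $\ell$ true if $P$ traverses $P(\ell)$. If all literals of $C_j$ were false, then $P$ would contain $F_j$. Hence the assignment is satisfying.
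\end{proof}

\section{Bridgeless packings in highly connected digraphs}\label{sec:2ec}

We use the following form of the matroid union theorem; see~\cite[Chapter~42]{Schrijver}.

\begin{theorem}\label{thm:union}
Matroids on a common ground set $A$, with rank functions $r_1,\ldots,r_t$, have pairwise disjoint bases if and only if
\[
 \sum_{i=1}^t\bigl(r_i(A)-r_i(A\setminus X)\bigr)\le|X|\qquad\text{for all }X\subseteq A.
\]
Given independence oracles, such bases can be found in polynomial time.
\end{theorem}

The hardness proof below adapts Kotzig's correspondence~\cite{Kotzig} between Hamiltonian cycles of a cubic graph and Hamiltonian decompositions of its line graph.

\begin{proof}[Proof of Theorem~\ref{thm:EC}]
The inequality in (i) holds exactly when $a=2$, or $a=3$ and $s\le3$, or $(a,s)=(4,2)$. Theorem~\ref{thm:regular} covers the first two cases, so let $(a,s)=(4,2)$.

Let $G_0$ be an instance of Problem~\ref{prob:HAM}, let $G$ be the graph of Lemma~\ref{lem:pieces}, with colour classes $U$ and $W$, and let $L$ be the line graph of $G$. The edges of $L$ are partitioned into triangles $T_v$, $v\in V(G)$, where the vertices of $T_v$ are the three edges at $v$. As $G$ is 3-edge-connected, $L$ is 3-vertex-connected. As $L$ is 4-regular, all its cuts are even, so it is 4-edge-connected. An Eulerian orientation $H$ of $L$ is therefore 2-arc-strong. By Lemma~\ref{lem:transfer}, the digraph $D_4^+(H,H)$ is 4-arc-antistrong and 2-strong, and it has a bridgeless packing if and only if $E(L)$ can be coloured red and blue so that the red spanning subgraph is connected and the blue one is 2-edge-connected. Its in-degrees and out-degrees are at most five.

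Suppose that $G_0$ is Hamiltonian, and let $C$ be a Hamiltonian cycle of $G$. At a vertex $v$, let $e,f$ be the two edges of $C$ and let $g$ be the third edge. If $v\in U$, colour the path $egf$ of $T_v$ red and the edge $ef$ blue. If $v\in W$, do the opposite. Each edge $g\notin E(C)$ has one end in $U$ and one in $W$, so both colour classes are Hamiltonian cycles of $L$.

Conversely, suppose that such a colouring exists. Recolouring red edges blue if necessary, we may assume that the red subgraph is a spanning tree. All blue degrees are at least two, so this tree is a Hamiltonian path of $L$. Its two ends are edges of $G$ and together meet at most four pieces. Let $X$ be the vertex set of a piece that they do not meet. Then every edge of $G$ meeting $X$ has, as a vertex of $L$, red degree two and blue degree two.

For $v\in X$, the triangle $T_v$ is not monochromatic, since it would then be a component of its colour. So exactly one vertex of $T_v$, its \emph{apex}, is incident with two edges of $T_v$ of the same colour. The red edges of $T_v$ form a path between the other two vertices. By the degree condition, an edge $uv$ with $u,v\in X$ is the apex of $T_u$ if and only if it is the apex of $T_v$. Let $F$ consist of the edges of $G$ that are non-apex vertices of some $T_v$ with $v\in X$. Then every vertex of $X$ has degree two in $F$. If $F$ had a cycle inside $X$, the red paths in the triangles at its vertices would form a closed red trail, which is impossible in a tree. By Lemma~\ref{lem:pieces}(ii), $G_0$ is Hamiltonian. This proves (i).

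For (ii), let $D=(V,A)$ belong to the class. Since $D$ is oriented, $A$ is the edge set of both $\cB(D)$ and $\UG(D)$. It suffices to find three disjoint subsets of $A$, one connecting $\cB(D)$ and each of the other two connecting $\UG(D)$. Indeed, the union of the last two meets every cut of $\UG(D)$ at least twice.

Observe that deleting a set $X$ of edges from a $\lambda$-edge-connected graph lowers the rank of its cycle matroid by at most $2|X|/\lambda$. For if $c\ge2$ components remain, then the rank drops by $c-1$ and $2|X|\ge\lambda c$. Now $\cB(D)$ is $a$-edge-connected and $\UG(D)$ is $2s$-edge-connected. If $2/a+2/s\le1$, apply Theorem~\ref{thm:union} to the cycle matroid of $\cB(D)$ and two copies of that of $\UG(D)$. Its condition holds because
\[
 \frac{2|X|}{a}+2\cdot\frac{2|X|}{2s}\le|X|.
\]
If $a\ge6$, apply it instead to three copies of the cycle matroid of $\cB(D)$, and note that a set connecting $\cB(D)$ also connects its quotient $\UG(D)$.
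\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:regular} settles the complexity of both problems for every bound on the in-degrees and out-degrees. Theorems~\ref{thm:SC} and~\ref{thm:EC} settle it for $k$-arc-strong and $k$-arc-antistrong oriented digraphs, for every $k$.

A recent preprint of OpenAI~\cite{Thin} states that there is a constant $C$ such that every $k$-edge-connected multigraph has a spanning tree containing at most a $C/k$ fraction of each cut. Our theorems do not depend on this result, but it implies that the degree bound $k+1$ in Theorem~\ref{thm:SC} is optimal for $k>2C$. Indeed, let $D$ be $k$-regular and $k$-arc-antistrong, and let $T$ be such a tree in $\cB(D)$. For $\emptyset\ne X\subsetneq V(D)$, the cut of $\cB(D)$ defined by $\{x',x'':x\in X\}$ consists of the arcs entering or leaving $X$, and exactly half of them leave $X$. As $T$ contains fewer than half of them, $D-T$ is strong. It would be interesting to know for which $k\ge4$ every $k$-regular, $k$-strong and $k$-arc-antistrong digraph has a strong packing.

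When the two connectivities are allowed to differ, Theorem~\ref{thm:EC} leaves open exactly the five pairs
\[
 (a,s)\in\{(3,4),\,(3,5),\,(4,3),\,(5,2),\,(5,3)\}.
\]
The pair $(5,2)$ leads to a known question. All digraphs in that class have bridgeless packings if and only if every 5-edge-connected multigraph splits into a connected and a 2-edge-connected spanning subgraph. For one direction, split $\cB(D)$. For the other, take a 2-arc-strong orientation $H$ of the multigraph, which exists by Nash-Williams' orientation theorem (see~\cite{BJGbook}), and apply Lemma~\ref{lem:transfer} to $D_5^+(H,H)$. This splitting statement is an open case of a conjecture of DeVos; see Klein, Olver and Yeoh~\cite{KOY}.

\end{document}
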